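# A short proof of boundary stabilization for the critical Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongarti and Lasiecka showed that Neumann velocity feedback on part of the boundary stabilizes the linear Moore–Gibson–Thompson (MGT) equation exponentially, even in the critical case. We reduce their theorem to one estimate for a forced wave equation. Under their hypotheses as printed, a single multiplier proves this estimate in a few lines. We also give an elementary proof that allows the damped and undamped parts of the boundary to touch and imposes no geometric condition on the damped part. It compares the solution with an auxiliary Dirichlet wave. No microlocal analysis, compactness–uniqueness argument or analysis of boundary singularities is used.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. Let $\Gamma=\Gamma_0\sqcup\Gamma_1$ be a measurable partition. For constants $\tau,b,c,\eta>0$, consider

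$$
\begin{gathered}
\tau u_{ttt}+\alpha(x)u_{tt}-c^2\Delta u-b\Delta u_t=0\quad\text{in }\Omega,\\
\partial_\nu u+\eta u_t=0\ \text{ on }\Gamma_0,\qquad u=0\ \text{ on }\Gamma_1 .
\end{gathered}\tag{1}
$$

Functions are real valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and add a subscript for $L^2$ of another set. Put

$$
V=\{\phi\in H^1(\Omega):\phi|_{\Gamma_1}=0\},\qquad \mathbb H=V\times V\times L^2(\Omega).
$$

As in [1], problem (1) means $\Phi'=\mathcal A\Phi$ for $\Phi=(u,u_t,u_{tt})\in\mathbb H$. Here $\mathcal A(u_0,u_1,u_2)=(u_1,u_2,u_3)$ is defined whenever $u_2\in V$ and there is $u_3\in L^2(\Omega)$ such that

$$
(\tau u_3+\alpha u_2,\phi)+(\nabla(c^2u_0+bu_1),\nabla\phi)+\eta(c^2u_1+bu_2,\phi)_\Gamma=0\qquad(\phi\in V).
$$

This is the operator of [1], written in weak form on its maximal domain. Every solution in the sense of [1] is therefore a solution here.

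**Theorem.** *Suppose that $\Gamma_1$ has positive surface measure and that, for some $x_0\in\mathbb R^n$, the field $h(x)=x-x_0$ satisfies*

$$
h\cdot\nu\le0\quad\text{on }\Gamma_1. \tag{G}
$$

*Suppose also that $\alpha\in L^\infty(\Omega)$ and $0\le\gamma:=\alpha-\tau c^2/b\le\bar\gamma$. Then $\mathcal A$ generates a $C_0$-semigroup $S(t)$ on $\mathbb H$, and*

$$
\|S(t)\Phi_0\|_{\mathbb H}\le Me^{-\omega t}\|\Phi_0\|_{\mathbb H}\qquad(t\ge0,\ \Phi_0\in\mathbb H).
$$

*The constants $M,\omega>0$ depend on $\gamma$ only through $\bar\gamma$.*

This contains the main result of [1], Theorem 1.5. There $n\in\{2,3\}$, $\alpha$ is continuous, $x_0\notin\overline\Omega$, and

$$
\Gamma_0=\{h\cdot\nu>0\},\qquad \Gamma_1=\{h\cdot\nu\le0\}. \tag{2}
$$

This $\Gamma_1$ has positive measure, because $h\cdot\nu<0$ near a point of $\Gamma$ closest to $x_0$.

### The two geometries

The standing hypotheses of [1] also require $\Gamma_1$ to be relatively open. Together with (2), this makes both parts compact. Thus the hypotheses as printed imply

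$$
\Gamma_0,\ \Gamma_1\text{ are disjoint compact sets, and } h\cdot\nu\ge\delta>0\text{ on }\Gamma_0. \tag{S}
$$

The abstract of [1] asks instead that the damped part be open. On that broader reading, (2) allows the two parts to touch, as they do for a ball. The theorem above covers both readings.

### Previous proofs

The proof in [1] combines an energy identity, two separate multiplier identities, two energy functionals and Datko's theorem. In the arXiv version, the proof of Proposition 2.7 replaces $(h\cdot\nabla z)\partial_\nu z$ by $(h\cdot\nu)|\nabla z|^2$ on $\Gamma_0$. This neglects the tangential gradient. The step is easily repaired under (S). When the parts touch it is a real obstacle: $h\cdot\nu$ tends to zero at the interface, and solutions of mixed problems need not belong to $H^2$ [14].

Bongarti, Lasiecka and Triggiani [2] removed the geometric condition on the damped part by a microlocal argument; see the account in [4]. For the wave equation, that method goes back to Lasiecka and Triggiani [10]. The papers [3, 4] treat an undamped Robin part. The linear proof in [3] uses microlocal trace estimates and compactness–uniqueness.

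For the wave equation with touching parts, the multiplier proofs [5, 6, 9] weight the feedback by $h\cdot\nu$ and rely on an analysis of the singularities at the interface. I know of no earlier complete proof for constant $\eta$ and an arbitrary partition satisfying (G).

### What is new

Section 2 treats the term $\gamma u_{tt}$ as a square-integrable force. After that, the third-order equation plays no role, and one wave estimate remains. We prove it in two independent ways.

* **Section 3 assumes (S).** It uses one classical multiplier. Sections 2 and 3 form a complete proof of the theorem of [1] as printed.
* **Section 4 assumes only (G).** It contains the new idea: apply the radial multiplier to a Dirichlet wave that tracks the solution. The tangential gradient of the solution on $\Gamma$ then never appears, and the solution need not be in $H^2$. Integration by parts replaces the microlocal and singularity arguments.

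We use only textbook facts: the trace and Poincaré inequalities, Lax–Milgram, basic semigroup theory [13], and $H^2$ regularity for the pure Dirichlet problem on a $C^2$ domain [8]. Section 3 also uses $H^2$ regularity for the pure Neumann problem with $H^{1/2}$ boundary data [8].

## 2. Reduction to a wave estimate

Write $e(z)=\|z_t\|^2+\|\nabla z\|^2$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the geometry and on $\tau,b,c,\eta,\bar\gamma$. In particular, $C$ never depends on time. The Poincaré and trace inequalities give

$$
\|\phi\|+\|\phi\|_\Gamma\lesssim\|\nabla\phi\|\qquad(\phi\in V), \tag{3}
$$

and we norm $V$ by $\|\nabla\phi\|$.

**Proposition.** *Assume the geometric hypotheses of the theorem. Let $F\in C([0,\infty);L^2)$ and $z\in C^1([0,\infty);V)\cap C^2([0,\infty);L^2)$ satisfy*

$$
(z_{tt},\phi)+(\nabla z,\nabla\phi)+\eta(z_t,\phi)_\Gamma=(F,\phi)\qquad(\phi\in V). \tag{4}
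$$

*Then*

$$
\int_0^\infty e(z)\,dt\ \lesssim\ K:=\sup_{t\ge0}e(z)+\int_0^\infty\big(\|F\|^2+\|z_t\|_\Gamma^2\big)\,dt .
$$

**Proof of the theorem from the proposition.** Passing to the time variable $\sqrt{b/\tau}\,t$ reduces to the case $\tau=b=1$. It multiplies $c^2$, $\gamma$ and $\eta$ by positive constants. Put $a=c^2$, so that $\alpha=a+\gamma$. Following [12, 1], use the coordinates

$$
u,\qquad z=u_t+au,\qquad y=u_{tt}+au_t
$$

on $\mathbb H$. This change of coordinates is an isomorphism.

*Generation.* In these coordinates, $\mathcal A$ is the sum of the bounded operator $(u,z,y)\mapsto(z-au,\,0,\,-\gamma(y-az+a^2u))$ and the operator

$$
\mathcal A_0(u,z,y)=(0,y,g),\qquad (g,\phi)=-(\nabla z,\nabla\phi)-\eta(y,\phi)_\Gamma\quad(\phi\in V).
$$

The quadratic form of $\mathcal A_0$ is $-\eta\|y\|_\Gamma^2\le0$. The equation $(I-\mathcal A_0)(u,z,y)=(f_0,f_1,f_2)$ is solved by $u=f_0$ and $z=y+f_1$, where $y\in V$ is the Lax–Milgram solution of

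$$
(y,\phi)+(\nabla y,\nabla\phi)+\eta(y,\phi)_\Gamma=(f_2,\phi)-(\nabla f_1,\nabla\phi)\qquad(\phi\in V).
$$

By the Lumer–Phillips and bounded perturbation theorems, $\mathcal A$ generates a $C_0$-semigroup.

*Decay.* Let $\Phi_0\in D(\mathcal A)$ and $\Phi(t)=S(t)\Phi_0$. Then $z$ has the regularity required in the proposition, and it solves (4) with $F=-\gamma u_{tt}$. Testing with $z_t=u_{tt}+au_t$ gives the energy identity

$$
\frac12\frac d{dt}\Big(e(z)+a\|\gamma^{1/2}u_t\|^2\Big)+\eta\|z_t\|_\Gamma^2+\|\gamma^{1/2}u_{tt}\|^2=0 .
$$

Since $\|F\|^2\le\bar\gamma\|\gamma^{1/2}u_{tt}\|^2$, we get $K\lesssim\|\Phi_0\|_{\mathbb H}^2$. By the proposition, both $\sup e(z)$ and $\int_0^\infty e(z)\,dt$ are $\lesssim\|\Phi_0\|_{\mathbb H}^2$.

The same bounds hold for $\|\nabla u\|^2$, because $u_t+au=z$ implies

$$
\frac d{dt}\|\nabla u\|^2+a\|\nabla u\|^2\le a^{-1}\|\nabla z\|^2 .
$$

As $\|\Phi\|_{\mathbb H}^2$ is equivalent to $\|\nabla u\|^2+e(z)$, there is a constant $C_0$ with

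$$
\sup_{t\ge0}\|\Phi(t)\|_{\mathbb H}^2+\int_0^\infty\|\Phi(t)\|_{\mathbb H}^2\,dt\le C_0\|\Phi_0\|_{\mathbb H}^2 .
$$

We finish with the usual argument behind Datko's theorem [7]. Applying the supremum bound from each starting time $s\le t$ gives

$$
t\|\Phi(t)\|_{\mathbb H}^2\le C_0\int_0^t\|\Phi(s)\|_{\mathbb H}^2\,ds\le C_0^2\|\Phi_0\|_{\mathbb H}^2 .
$$

By density of $D(\mathcal A)$, we have $\|S(t)\|\le C_0^{1/2}$ for all $t$, and $\|S(4C_0^2)\|\le\frac12$. The semigroup law gives the theorem with $M=2C_0^{1/2}$ and $\omega=(\log2)/(4C_0^2)$. ∎

## 3. Proof of the proposition under (S)

At each time, $\Delta z=z_{tt}-F\in L^2(\Omega)$, with $z=0$ on $\Gamma_1$ and $\partial_\nu z=-\eta z_t\in H^{1/2}(\Gamma_0)$. A cutoff separates the two boundary conditions, so $z(t)\in H^2(\Omega)$.

Use the classical Morawetz multiplier $\mathcal Mz=2h\cdot\nabla z+(n-1)z$, as in [9]. The product rule gives

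$$
\partial_t(z_t\,\mathcal Mz)+z_t^2+|\nabla z|^2=F\,\mathcal Mz+\operatorname{div}\big(\mathcal Mz\,\nabla z+(z_t^2-|\nabla z|^2)h\big).
$$

On $\Gamma_1$ we have $z=z_t=0$ and $\nabla z=(\partial_\nu z)\nu$. The outward flux there is $(h\cdot\nu)|\partial_\nu z|^2\le0$. On $\Gamma_0$, Young's inequality and $h\cdot\nu\ge\delta$ bound the flux:

$$
-\eta z_t\,\mathcal Mz+(h\cdot\nu)(z_t^2-|\nabla z|^2)\le C\big(z_t^2+|z_t||z|\big).
$$

Integrate over $\Omega$ and use (3) and Young's inequality again:

$$
\frac d{dt}(z_t,\mathcal Mz)+\frac12e(z)\le C\big(\|F\|^2+\|z_t\|_\Gamma^2\big).
$$

Since $|(z_t,\mathcal Mz)|\lesssim e(z)\le K$, integration in time proves the proposition. ∎

This completes the proof of the theorem of [1] under its printed hypotheses.

## 4. Proof of the proposition in general

We now drop (S). We may assume $0<K<\infty$ and, by homogeneity, $K=1$. Write $\Box=\partial_t^2-\Delta$, so that $\Box z=F$.

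### The comparison wave

Let $v$ solve

$$
\Box v+v_t=z_t,\qquad v=0\text{ on all of }\Gamma,\qquad v(0)=v_t(0)=0 .
$$

In control terminology, $v$ is a Luenberger-type observer for $z$, but with a different boundary condition. The source $z_t$ is $C^1$ with values in $L^2$, so the semigroup solution is classical [13, §4.2]. By Dirichlet regularity,

$$
v\in C([0,\infty);H^2)\cap C^1([0,\infty);H_0^1)\cap C^2([0,\infty);L^2).
$$

Put $w=z-v$. Then $\Box v=w_t$.

Fix $T>0$, let $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$, and define $X\in[1,\infty)$ by

$$
X^2=1+\sup_{[0,T]}e(v)+\int_0^T\big(e(z)+e(v)\big)\,dt .
$$

We shall prove $X^2\lesssim X^{7/4}$, which bounds $X$ independently of $T$.

By (3), the functions $z,v,w$ and their first derivatives are $O(X)$ in $L^2(Q)$, and $\|z\|_\Sigma\lesssim X$. Since $K=1$, each of $e(z)$, $\|F\|_Q$ and $\|z_t\|_\Sigma$ is at most $1$.

### A bilinear Rellich identity

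For a Lipschitz vector field $m$ on $\overline\Omega$, let $D_m$ be the matrix with entries $\partial_jm_k+\partial_km_j-(\operatorname{div}m)\delta_{jk}$. Set

$$
\begin{aligned}
B_m(y,v)&=\int_Q\big((\operatorname{div}m)\,y_tv_t+D_m\nabla y\cdot\nabla v\big),\\
R_m(y)&=\Big[(y_t,m\cdot\nabla v)+(v_t,m\cdot\nabla y)\Big]_0^T-\int_Q\big(\Box y\;m\cdot\nabla v+\Box v\;m\cdot\nabla y\big).
\end{aligned}
$$

**Lemma.** *The identity*

$$
\int_\Sigma(m\cdot\nu)\,\partial_\nu y\,\partial_\nu v=B_m(y,v)+R_m(y) \tag{5}
$$

*holds in each of the following cases:*

1. *$y=v$, and $m$ is arbitrary;*
2. *$y=z$, and $m$ is normal to $\Gamma$ and vanishes on $\Gamma_1$. In this case $\partial_\nu z$ stands for $-\eta z_t$.*

*Proof.* Fix a time, and first take any $y\in H^2(\Omega)$. Since $\nabla v=(\partial_\nu v)\nu$ on $\Gamma$, the $W^{1,1}$ field $Y=(\nabla y\cdot\nabla v)m-(m\cdot\nabla y)\nabla v$ has flux

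$$
Y\cdot\nu=\partial_\nu v\,\big((m\cdot\nu)\nu-m\big)\cdot\nabla y .
$$

This vanishes if either $\nabla y$ or $m$ is normal to $\Gamma$. The second derivatives of $y$ cancel in $\operatorname{div}Y$, and the divergence theorem then gives

$$
(\nabla y,\nabla(m\cdot\nabla v))-(\Delta v,m\cdot\nabla y)=(D_m\nabla y,\nabla v). \tag{6}
$$

This proves (6) in case 1. Both sides of (6) are continuous in $y\in H^1(\Omega)$. For normal $m$, it therefore extends by density to every $y\in H^1(\Omega)$, which covers case 2.

In both cases we also have

$$
\begin{aligned}
(y_{tt}-\Box y,m\cdot\nabla v)+(\nabla y,\nabla(m\cdot\nabla v))&=\int_\Gamma(m\cdot\nu)\,\partial_\nu y\,\partial_\nu v,\\
(v_{tt}-\Box v,m\cdot\nabla y)-(\Delta v,m\cdot\nabla y)&=0,\\
(y_t,m\cdot\nabla v_t)+(v_t,m\cdot\nabla y_t)+((\operatorname{div}m)y_t,v_t)&=0 .
\end{aligned}
$$

The first line is Green's formula in case 1. In case 2 it is (4), tested with $m\cdot\nabla v\in V$. The second line is the definition of $\Box v$. The third is $\int_\Omega\operatorname{div}(m\,y_tv_t)=0$, which holds because $v_t\in H_0^1$. Add the three lines, use (6), and integrate in time. ∎

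For each fixed $m$ and for $y\in\{z,v\}$, Cauchy–Schwarz gives

$$
|R_m(y)|\lesssim 1+\sup_{[0,T]}e(v)+(1+\|w_t\|_Q)X . \tag{7}
$$

Since $\Gamma$ is $C^2$, the fields $\nu$ and $\max(h\cdot\nu,0)\,\nu$ are Lipschitz on $\Gamma$. Fix Lipschitz extensions of them to $\overline\Omega$, called $N$ and $q$ respectively.

### Step 1. The velocities of $z$ and $v$ are close

Taking $y=v$ and $m=N$ in (5), and using (7), gives

$$
\|\partial_\nu v\|_\Sigma\lesssim X. \tag{8}
$$

This is the familiar hidden regularity estimate for Dirichlet waves [11, 15].

Test the equations for $z$ and $v$ with $w_t\in V$ and subtract. Since $w_t=z_t$ on $\Gamma$,

$$
\frac12\frac d{dt}e(w)+\|w_t\|^2+\eta\|z_t\|_\Gamma^2=(F,w_t)-(\partial_\nu v,z_t)_\Gamma .
$$

By (8), the right side is $O(X)$ in $L^1(0,T)$. Also $e(w)\le1$ at $t=0$, and $e(v)\le2e(z)+2e(w)$. Hence

$$
\sup_{[0,T]}e(v)+\|w_t\|_Q^2\lesssim X. \tag{9}
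$$

Inserting this in (7) gives

$$
|R_m(z)|+|R_m(v)|\lesssim X^{3/2}. \tag{10}
$$

### Step 2. Their gradients are close

Let $L(f,g)=\int_Q(\nabla f\cdot\nabla g-f_tg_t)$. Test (4) with $y\in\{z,v\}$, and test $\Box v=w_t$ with $v$. By (3) and (9),

$$
\begin{aligned}
L(z,y)&=\int_QFy-\eta\int_\Sigma z_ty-\big[(z_t,y)\big]_0^T=O(X),\\
L(v,v)&=\int_Qw_tv-\big[(v_t,v)\big]_0^T=O(X^{3/2}).
\end{aligned}\tag{11}
$$

Expanding $L(w,w)$, we obtain

$$
\int_0^Te(w)\,dt=2\|w_t\|_Q^2+L(z,z)-2L(z,v)+L(v,v)\lesssim X^{3/2}. \tag{12}
$$

### Step 3. The radial multiplier

For the field $h$ we have $\operatorname{div}h=n$ and $D_h=(2-n)I$. Since $B_m$ is linear in $m$ and $v=z-w$,

$$
\int_0^Te(v)\,dt-(n-1)L(v,v)=B_h(v,v)=B_{h-q}(v,v)+B_q(z,v)-B_q(w,v).
$$

We bound the three terms on the right.

* On $\Gamma$ we have $(h-q)\cdot\nu\le0$. Case 1 of the lemma and (10) give
$$B_{h-q}(v,v)\le CX^{3/2}.$$

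* The field $q$ is normal to $\Gamma$, and it vanishes on $\Gamma_1$ by (G). Case 2 of the lemma, (8) and (10) give
$$|B_q(z,v)|\lesssim\|z_t\|_\Sigma\|\partial_\nu v\|_\Sigma+X^{3/2}\lesssim X^{3/2}.$$

* Cauchy–Schwarz and (12) give
$$|B_q(w,v)|\lesssim X^{3/4}\cdot X .$$

Together with (11), these bounds yield $\int_0^Te(v)\,dt\lesssim X^{7/4}$. Now (9), (12) and $e(z)\le2e(v)+2e(w)$ give

$$
X^2\lesssim X^{7/4}.
$$

Thus $X\lesssim1$, uniformly in $T$. Letting $T\to\infty$ proves the proposition, and with it the theorem in full. ∎
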